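\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{geoset}[theorem]{Geometric Setup}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\bx}{\mathbf x}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Prob}{Prob}
\DeclareMathOperator{\ind}{ind}
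\DeclareMathOperator{\Ind}{Ind}

\begin{document}

\title[$l^1$-higher index and first eigenvalues of measures]{$l^1$-higher index, spectral gaps and first eigenvalues of measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we prove a sharp relation between spectral gaps of Dirac operators and Poincar\'e inequalities. If a Dirac-type operator on a closed spin $n$-manifold has no spectrum in $(-\sigma,\sigma)$, then its $K$-homology class vanishes in the space of probability measures with first eigenvalue at least $4\sigma^2/n$. The constant is optimal in every dimension. The result holds equivariantly on every regular cover for which this space of measures is cocompact.

We give three applications. The first is a spectral condition, valid for every fundamental group, under which all weighted $l^1$-higher indices vanish. The second is a version of Lichnerowicz's eigenvalue estimate in which Ricci curvature is replaced by scalar curvature. It contains the sharp Lipschitz inequalities of Llarull and B\"ar. The third is an upper bound for Dirac eigenvalues in terms of the filling radius and a covering number, with no assumption on curvature.
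\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a closed spin manifold of dimension $n$ with fundamental group $\Gamma$, and let $\widetilde D$ be the Dirac operator on its universal cover. The higher indices of $\widetilde D$, in $l^1$-algebras and in group $C^*$-algebras, are images of a single class in the equivariant $K$-homology group $K_n^\Gamma(\underline E\Gamma)$. Any spectral gap of $\widetilde D$ at zero kills the index in $K_n(C^*_r(\Gamma))$. Wang, Xie and Yu \cite[Section 2.4]{WXY} showed that a large gap also kills the index $\Ind^\Gamma_{1,K}(D)$ in the $l^1$-algebra with weight $e^{K\ell(\gamma)}$. Their condition is
\begin{equation}\label{eq:WXY}
|\widetilde D|>\frac{2(K_\Gamma+K)}{\tau},
\end{equation}
where $K_\Gamma$ is the growth rate of $\Gamma$ and $\tau$ compares the word length $\ell$ with the Riemannian distance.

Two recent results have changed the picture. Ma, Wang, Xie, Yu and Zhu \cite{MWXYZ} proved that positive scalar curvature kills the class in $K_n^\Gamma(\underline E\Gamma)$, and hence the $l^1$-higher index, for every group. Their proof deforms the metric, and it uses the curvature itself. On the other hand, the reduced assembly map need not be injective \cite{OA1}, so the vanishing of the reduced index does not force the vanishing of the class. This leaves the following quantitative problem.

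\begin{question}\label{q:main}
What does a spectral gap of a given size imply about the $K$-homology class of a Dirac operator?
\end{question}

Our main theorem gives an answer with an optimal constant. We work in the following setting.

\begin{geoset}\label{geoset}
Let $M$ be a closed connected spin Riemannian manifold of dimension $n\geqslant1$. Let $X\to M$ be a connected regular cover with deck group $\Gamma$, which may be trivial. Let $D$ be the Dirac operator with coefficients in a nonzero Hermitian bundle $E$, plus a smooth self-adjoint endomorphism, which is required to be odd if $n$ is even. Denote its lift to $X$ by $\widetilde D$. Let $u$ be a positive continuous function on $M$, lifted to $X$, such that
\begin{equation}\label{eq:gap}
\int_X|\widetilde D\psi|^2\geqslant\int_Xu\,|\psi|^2
\end{equation}
for all compactly supported smooth sections $\psi$. For example, $u=\sigma^2$ works if $|\widetilde D|\geqslant\sigma>0$.
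\end{geoset}

Give the space $\Prob(X)$ of Borel probability measures the weak topology. We write $\mu(f)=\int f\,d\mu$ and $\Var_\mu f=\mu(|f-\mu(f)|^2)$. The \emph{first eigenvalue} $\lambda_1(\mu)\in[0,\infty]$ is the supremum of all $\lambda$ such that
\begin{equation}\label{eq:poincare}
\lambda\Var_\mu f\leqslant\mu(|df|^2)\quad\text{for all }f\in C_c^\infty(X).
\end{equation}
For the normalized volume of a closed manifold, this is the first nonzero eigenvalue of the Laplacian. For a point mass it is infinite. We define
\[
\cP_u=\Big\{\mu\in\Prob(X):\lambda_1(\mu)\geqslant\frac4n\,\mu(u)\Big\},
\]
and denote by $\delta\colon X\to\cP_u$ the inclusion of the point masses. A $\Gamma$-space is called $\Gamma$-compact if it is covered by the translates of a compact set.

\begin{theorem}\label{thm:main}
In the Geometric Setup $\ref{geoset}$, suppose that $\cP_u$ is $\Gamma$-compact, which is automatic if $\Gamma$ is finite. Then for every equivariant continuous map $\varphi$ from $\cP_u$ to a proper $\Gamma$-CW complex $Z$, we have
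\[
(\varphi\circ\delta)_*[\widetilde D]=0\quad\text{in }K_n^\Gamma(Z).
\]
\end{theorem}

Here $K$-homology has $\Gamma$-compact supports. The conclusion is integral, and $\Gamma$ may have torsion. The constant $4/n$ cannot be increased. Indeed, on the unit sphere we may take $u=n^2/4$. A measure on $S^n$ with $\lambda_1(\mu)>n$ has nonzero barycenter, as one sees by applying \eqref{eq:poincare} to the coordinate functions. Thus the space of such measures retracts onto $S^n$.

Our first application concerns the $l^1$-higher index. Set
\[
\lambda_\infty(X)=\lim_{\varepsilon\to0}\ \sup\big\{\lambda_1(\mu):\mu(B(x,1))\leqslant\varepsilon\text{ for all }x\in X\big\},
\]
with $\sup\emptyset=0$. Let $h(X)=\lim_{r\to\infty}r^{-1}\log\operatorname{vol}B(x,r)$ be the volume entropy.

\begin{theorem}\label{thm:l1}
We have $\lambda_\infty(X)\leqslant h(X)^2/4$. If $|\widetilde D|\geqslant\sigma>0$ and
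\begin{equation}\label{eq:threshold}
\sigma^2>\frac n4\,\lambda_\infty(X),
\end{equation}
then the class of $\widetilde D$ vanishes in $K_n^\Gamma(\underline E\Gamma)$. In particular, $\Ind^\Gamma_{1,K}(D)=0$ for every $K\geqslant0$, and the index in $K_n(C^*_{\max}(\Gamma))$ vanishes.
\end{theorem}

Unlike line \eqref{eq:WXY}, the condition does not involve the weight $K$. It also does not depend on growth as such, since $\lambda_\infty(X)$ is zero for many groups of exponential growth (cf.\ Remark \ref{rk:hilbert}). If $n$ is odd and the class of $\widetilde D$ is nonzero, we may apply the theorem to $D-a$ for $a\in\R$. It follows that \emph{every} gap in the spectrum of $\widetilde D$ has length at most $\sqrt{n\lambda_\infty(X)}$.

We now turn to scalar curvature, which we denote by $\kappa$. By Lichnerowicz's eigenvalue estimate, an Einstein manifold with $\kappa>0$ satisfies $\lambda_1\geqslant\kappa/(n-1)$. Positive scalar curvature alone gives no such bound for the volume measure, because the manifold may have long necks. We show that the same bound holds, with the same constant, for a measure that balances any given map of nonzero degree.

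\begin{theorem}\label{thm:scalar}
Let $M$ be a closed connected spin Riemannian $n$-manifold, and let $f\colon M\to S^n\subset\R^{n+1}$ be a continuous map of nonzero degree.
\begin{enumerate}
\item If $n\geqslant2$ and $\kappa>0$, then there is $\mu\in\Prob(M)$ with
\[
\int_Mf\,d\mu=0\quad\text{and}\quad\lambda_1(\mu)\geqslant\frac1{n-1}\int_M\kappa\,d\mu .
\]
\item If $|D|\geqslant\sigma>0$ on $M$, then there is $\mu\in\Prob(M)$ with $\int f\,d\mu=0$ and $\lambda_1(\mu)\geqslant4\sigma^2/n$.
\end{enumerate}
\end{theorem}

No metric condition is imposed on $f$. If $f$ is smooth, its components are test functions as in Hersch's argument \cite{Hersch}, and so $\lambda_1(\mu)\leqslant\mu(|df|^2)$. Part (1) then says that $\kappa\leqslant(n-1)|df|^2$ at some point, which gives Llarull's inequality for Lipschitz maps \cite{Llarull}. Part (2) gives $\sigma\leqslant\frac n2\operatorname{Lip}(f)$, which is B\"ar's sharp form \cite{Bar} of the Vafa--Witten bound \cite{VW}. We do not recover the rigidity statements of these papers.

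For the last application, let $r_M$ be Gromov's filling radius of $M$ with rational coefficients \cite{GromovFill}.

\begin{theorem}\label{thm:fill}
If $M$ can be covered by $m$ balls of radius $r_M/4$, then every operator $D$ as in the Geometric Setup $\ref{geoset}$ has an eigenvalue of absolute value at most $\sqrt n\,\log(4m)/r_M$.
\end{theorem}

Under positive scalar curvature, bounds on the filling radius and the Urysohn width were obtained in \cite{WXYZ,OA2}. Theorem \ref{thm:fill} assumes nothing about curvature or injectivity radius, and it is uniform in the coefficient bundle.

The proof of Theorem \ref{thm:main} takes place on $X^N/\Gamma$ for a large prime $N$. The product Dirac operator has a gap of order $\sqrt N$, while functions of the empirical measure of a point of $X^N$ vary slowly. If that measure lies outside $\cP_u$, some function violates the Poincar\'e inequality, and its $N$ values define a Callias potential. The failure of \eqref{eq:poincare} is exactly what ensures that no multiple of this potential closes the gap. Finally, we recover the class of $\widetilde D$ by localizing at the cyclic permutation of the factors.

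The use of cyclic tensor powers and their localization on the diagonal goes back to Atiyah \cite{Atiyah}, and it underlies Nori's proof of the Riemann--Roch theorem \cite{Nori}. The qualitative link between concentration of measure and higher index theory goes back to Gromov \cite{GromovSQ} and Higson--Lafforgue--Skandalis \cite{HLS}. We claim priority for neither of these ideas. Our contribution is the sharp quantitative theorem and its consequences above. We also do not settle the main open problem in this direction, the maximal strong Novikov conjecture: when $\lambda_\infty(X)>0$, Theorem \ref{thm:l1} says nothing about gaps below the threshold \eqref{eq:threshold}.

Section \ref{sec:measures} constructs a family of test maps parameterized by measures. In Section \ref{sec:callias}, we use it to build an invertible Callias-type operator. Section \ref{sec:local} contains the localization argument and the proof of Theorem \ref{thm:main}. The three applications are derived in Section \ref{sec:appl}.

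\section{Probability measures and test maps}\label{sec:measures}

In this section, we place $\cP_u$ in a locally compact space of measures and construct test maps on its complement. Fix a base point $o\in X$. The letter $C$ denotes a positive constant that may change from line to line.

\subsection{Exponential concentration}

Cutting off and smoothing shows that \eqref{eq:poincare} extends to bounded $C^1$ functions with bounded gradient. The next lemma is a standard form of the Gromov--Milman concentration inequality, cf.\ \cite{GM,AidaStroock}.

\begin{lemma}\label{lem:conc}
If $\lambda_1(\mu)\geqslant\lambda>0$ and $g$ is $1$-Lipschitz, then $g$ is $\mu$-integrable and $\mu\big(e^{\sqrt\lambda(g-\mu(g))}\big)\leqslant2$.
\end{lemma}

\begin{proof}
First let $g$ be bounded and smooth with $\mu(g)=0$, and put $L(t)=\mu(e^{tg})$. Applying \eqref{eq:poincare} to $e^{tg/2}$ gives $(1-t^2/4\lambda)L(t)\leqslant L(t/2)^2$. Since $L(2^{-k}t)^{2^k}\to1$, iteration yields
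\[
L(\sqrt\lambda)\leqslant\prod_{k\geqslant0}(1-4^{-k-1})^{-2^k}\leqslant e^{2/3}<2 .
\]
Bounded Lipschitz functions are handled by smoothing \cite{GW}. In general, let $g_k$ be the truncations of $g$. The estimate for $\pm g_k$, restricted to a ball of positive mass, shows that the means $\mu(g_k)$ are bounded. The lemma now follows from Fatou's lemma and dominated convergence.
\end{proof}

Choose a smooth symmetric $\Gamma$-invariant function $\rho$ on $X\times X$ with bounded gradient and $d\leqslant\rho\leqslant d+C$. One obtains such a function by interpolating the distances $d(\gamma o,\gamma'o)$ with an invariant partition of unity and adding a constant. Put
\[
w(\mu)=\iint\rho(x,y)^2\,d\mu(x)\,d\mu(y).
\]
This function is $\Gamma$-invariant and lower semicontinuous on $\Prob(X)$.

\begin{lemma}\label{lem:Pu}
The set $\cP_u$ is closed, and $w$ is finite and continuous on it. If there is $\varepsilon>0$ such that each $\mu\in\cP_u$ gives mass at least $\varepsilon$ to some unit ball, then $\cP_u$ is $\Gamma$-compact.
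\end{lemma}

\begin{proof}
For each $f\in C_c^\infty(X)$, the condition $4\mu(u)\Var_\mu f\leqslant n\mu(|df|^2)$ is closed. Let $\lambda=4\min u/n$. Applying Lemma \ref{lem:conc} to $\pm d(o,\cdot)$, we get
\[
\mu\big(e^{\sqrt\lambda\,d(o,\cdot)}\big)\,\mu\big(e^{-\sqrt\lambda\,d(o,\cdot)}\big)\leqslant4\quad\text{for }\mu\in\cP_u.
\]
Along a convergent sequence in $\cP_u$ the second factor is bounded below. Hence $\rho^2$ is uniformly integrable, and $w$ is continuous. The same inequality shows that the measures in $\cP_u$ giving mass at least $\varepsilon$ to a fixed bounded set form a tight family. The last assertion follows from Prokhorov's theorem and the compactness of $M$.
\end{proof}

\subsection{A locally compact space of measures}

Until the end of Section \ref{sec:local}, we assume that $\cP_u$ is $\Gamma$-compact. Fix $R>\sup_{\cP_u}w$ and define
\[
\Omega=\{(\mu,s)\in\Prob(X)\times\R:w(\mu)\leqslant s\leqslant R\}.
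\]
The variable $s$ records second moment that escapes to infinity in a weak limit. By Lemma \ref{lem:Pu}, the map $\mu\mapsto(\mu,w(\mu))$ identifies $\cP_u$ with a closed subset of $\Omega$. For every Lipschitz function $f$ and every $(\mu,s)\in\Omega$, we have
\begin{equation}\label{eq:varbound}
\Var_\mu f\leqslant R\operatorname{Lip}(f)^2 .
\end{equation}

If $w(\mu)\leqslant R$, then $\mu$ gives mass greater than $1/2$ to some open ball of radius $2\sqrt R$. For a bounded open set $A$, the subset $\{\mu(A)>1/2\}$ of $\Omega$ is open and tight, and it meets its $\gamma$-translate only if $\gamma A\cap A\ne\emptyset$. Hence $\Omega$ is locally compact, proper and $\Gamma$-compact. In particular, its stabilizers have bounded order.

\begin{definition}
The \emph{coordinates} on $\Omega$ are the function $s$ and the functions $\mu(g)$ with $g\in C_c^\infty(X)$. A map from an open subset of $\Omega$ to a Banach space is \emph{smooth} if it is locally a smooth function of finitely many coordinates.
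\end{definition}

The coordinates generate the topology of $\Omega$, so smooth bump functions exist.

Let $\cH=l^2(\Gamma)\otimes l^2(\mathbb N)$, with standard basis $e_{\gamma,\alpha}$. Let $W$ be a second countable, locally compact, proper and $\Gamma$-compact space. We denote by $\cA(W)$ the $C^*$-algebra of equivariant continuous maps from $W$ to the compact operators on $\cH$. It is the stabilization of $C_0(W)\rtimes\Gamma$. The ranges of its projections are, up to isomorphism, the $\Gamma$-vector bundles on $W$.

\begin{lemma}\label{lem:proj}
The algebra $\cA(W)$ has an approximate unit of projections. For $W=\Omega$, these projections can be chosen smooth.
\end{lemma}

\begin{proof}
The space $W$ maps equivariantly to a finite proper $\Gamma$-CW complex. By L\"uck and Oliver \cite[Corollary 2.7]{LO}, such a complex carries a $\Gamma$-vector bundle whose fibers are nonzero multiples of the regular representations of the stabilizers. Its pullback to $W$ has the same property, so it is the range of a full projection $e\in\cA(W)$. Brown's theorem \cite{Brown} gives $\cA(W)\cong e\cA(W)e\otimes\mathcal K$, which proves the first assertion.

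The maps $z\mapsto\sum_\gamma\chi(\gamma^{-1}z)\,\gamma k\gamma^{-1}$, with $\chi$ a smooth bump function and $k$ a compact operator, span a dense subspace of $\cA(\Omega)$. By holomorphic functional calculus, every projection is therefore a limit of smooth projections.
\end{proof}

\subsection{Test maps}

We first find a test function near each point of $\Omega\setminus\cP_u$.

\begin{lemma}\label{lem:localtest}
For each $(\mu,s)\in\Omega\setminus\cP_u$, there are a neighborhood $O$, a number $\varepsilon\in(0,1)$ and a smooth real function $f$ on $X$ with bounded gradient such that
\[
\Var_\nu f\geqslant\varepsilon\quad\text{and}\quad n\,\nu(|df|^2)\leqslant4(1-\varepsilon)\,\nu(u)\Var_\nu f
\]
whenever $(\nu,w(\nu))\in O$.
\end{lemma}

\begin{proof}
If $\mu\notin\cP_u$, some $f\in C_c^\infty(X)$ satisfies $n\mu(|df|^2)<4\mu(u)\Var_\mu f$, and both sides are continuous in $\mu$.

Otherwise $a=s-w(\mu)$ is positive. Let $r=\rho(o,\cdot)$, and let $\beta\colon\R\to[0,1]$ be smooth, equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. For $L\geqslant1$ put $f=\beta(r/L)\,r$. Then $|df|\leqslant C$, where $C$ is independent of $L$ here and below. Let $\chi\colon X\to[0,1]$ be continuous, compactly supported and equal to $1$ on $\{r\leqslant2L\}$. The triangle inequality gives
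\[
\big(1-\chi(x)\chi(y)\big)\rho(x,y)^2\leqslant C\big(f(x)^2+f(y)^2\big).
\]
If $(\nu,w(\nu))$ is close enough to $(\mu,s)$, then
\[
w(\nu)\geqslant s-\frac a4,\qquad\iint\chi(x)\chi(y)\rho^2\,d\nu\,d\nu\leqslant w(\mu)+\frac a4,
\]
and $\nu\{r\geqslant L\}\leqslant m_L$, where $m_L=\mu\{r\geqslant L\}+1/L$. It follows that $\nu(f^2)\geqslant a/C$. As $f$ is supported in $\{r\geqslant L\}$, the Cauchy--Schwarz inequality gives $\Var_\nu f\geqslant(1-m_L)a/C$, while $\nu(|df|^2)\leqslant Cm_L$. Since $m_L\to0$, any sufficiently large $L$ will do.
\end{proof}

\begin{proposition}\label{prop:test}
Let $b\colon\Omega\to[0,1]$ be a smooth invariant function that vanishes near $\cP_u$. Then there are constants $\theta\in(0,1)$ and $c>0$, a smooth projection $P\in\cA(\Omega)$, and maps $F_z\colon X\to\operatorname{ran}P(z)$ for $z\in\Omega$, with the following properties.
\begin{enumerate}
\item We have $F_{\gamma z}(\gamma x)=\gamma F_z(x)$. Locally in $z$, the map $F_z(x)$ is a finite sum $\sum_jf_j(x)\xi_j(z)$, where the $f_j$ are smooth with bounded gradient and the $\xi_j$ are smooth.
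\item If $z=(\nu,w(\nu))$, then $n\,\nu(|dF_z|^2)\leqslant4\theta^2\,\nu(u)\Var_\nu F_z$.
\item If $z=(\nu,w(\nu))$ and $b(z)\geqslant1/4$, then $\Var_\nu F_z\geqslant c$.
\end{enumerate}
Here $|dF_z|$ is the Hilbert--Schmidt norm.
\end{proposition}

\begin{proof}
The set $\{b\geqslant1/4\}$ is $\Gamma$-compact and disjoint from $\cP_u$. Choose finitely many pairs $(O_\alpha,f_\alpha)$ from Lemma \ref{lem:localtest}, with a common $\varepsilon$, and smooth bump functions $\chi_\alpha$ supported in $O_\alpha$, such that the translates of the sets $\{\chi_\alpha=1\}$ cover $\{b\geqslant1/4\}$. Define
\[
F^0_z(x)=\sum_{\alpha,\gamma}\chi_\alpha(\gamma^{-1}z)\,f_\alpha(\gamma^{-1}x)\,e_{\gamma,\alpha}.
\]
By properness, this sum is locally finite in $z$. Variance and energy are additive over orthogonal components. Thus $F^0$ satisfies (2) with $\theta^2=1-\varepsilon$ and (3) with $c=\varepsilon$.

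Let $\chi'_\alpha$ be a bump function equal to $1$ on the support of $\chi_\alpha$. Let $a\in\cA(\Omega)$ be the diagonal operator with entries $\chi'_\alpha(\gamma^{-1}z)$, so that $a(z)F^0_z=F^0_z$. By Lemma \ref{lem:proj}, there is a smooth projection $P$ with $\|(1-P)a\|^2\leqslant\varepsilon/2$. Put $F_z=P(z)F^0_z$. Then $|dF_z|\leqslant|dF_z^0|$ and $\Var_\nu F_z\geqslant(1-\varepsilon/2)\Var_\nu F^0_z$. The proposition follows with $\theta^2=(1-\varepsilon)/(1-\varepsilon/2)$ and $c=\varepsilon/2$.
\end{proof}

\section{A Callias-type operator on the $N$-fold product}\label{sec:callias}

In this section, we use the test maps to prove the vanishing of an equivariant family index.

\subsection{Construction of the operator}\label{subsec:construction}

Let $B$ be a point if $n$ is even, and a circle if $n$ is odd. Let $T$ be a finite CW complex. Fix finitely many $\Gamma$-vector bundles on $\cP_u\times B\times T$, and let $\eta$ denote any one of them.

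Represent $\eta$ by a projection, and lift this projection to a self-adjoint element of $\cA(\Omega\times B\times T)$. Approximating as in Lemma \ref{lem:proj} and applying functional calculus, we extend $\eta$, up to isomorphism, to $\cN\times B\times T$ for an invariant open neighborhood $\cN$ of $\cP_u$. The extension is the range of an equivariant projection $P_\eta$ that is smooth on $\cN\times B$, with derivatives depending continuously on $T$. We take the same $\cN$ for all the bundles.

Choose a smooth invariant function $b\colon\Omega\to[0,1]$ that vanishes near $\cP_u$, such that the closure of $\{b<1\}$ lies in $\cN\cap\{s<R\}$. Let $\theta$, $c$, $P$ and $F$ be given by Proposition \ref{prop:test}. \emph{All these choices are made before $N$, and from now on $C$ is independent of $N$.}

Let $N$ be an odd prime, and let $G=\Z/N$ act on the even dimensional spin manifold
\[
Y=(X^N/\Gamma)\times B
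\]
by permuting the factors of $X^N$ cyclically. Here $\Gamma$ acts diagonally. Since $N$ is odd, the action of $G$ lifts to the spin structure. For $\bx=(x_1,\dots,x_N)$, put
\[
\mu_\bx=\frac1N\sum_{i=1}^N\delta_{x_i},\qquad z(\bx)=(\mu_\bx,w(\mu_\bx)).
\]
The function $b\circ z$, extended by $1$ where $w(\mu_\bx)>R$, is smooth and $G$-invariant on $Y$. We denote it again by $b$. Pick a regular value $b_0\in(3/4,1)$ and set $U=\{b\leqslant b_0\}$. On $U$ we have $d(x_i,x_j)\leqslant N\sqrt R$, so $U$ is a compact $G$-manifold with boundary.

Let $D_N=D_0+D_1+\dots+D_N$ be the product operator on $Y$. If $n$ is even, it acts on the graded tensor product, $D_i$ is $\widetilde D$ in the $i$-th variable, and $D_0=0$. If $n$ is odd, we tensor with the graded irreducible module for $N+1$ anticommuting odd self-adjoint unitaries $\omega_0,\dots,\omega_N$. In this case $D_i$ is $\widetilde D\otimes\omega_i$ in the $i$-th variable, and $D_0$ is the Dirac operator of $B$ tensored with $\omega_0$. In both cases the summands anticommute. Moreover, $D_N$ is $G$-equivariant and has the symbol of the spin Dirac operator with coefficients in $E^{\boxtimes N}$.

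Let $\cV$ be the vector bundle on $U$ with fibers $\operatorname{ran}P(z(\bx))$. Let $\C^N_0\subset\C^N$ be the subspace of vectors with coordinate sum zero. The bundle $\cV\otimes\C^N_0$ has the $G$-invariant section
\[
v(\bx)=\big(F_z(x_i)-\mu_\bx(F_z)\big)_{i=1}^N,\qquad z=z(\bx).
\]
We define a graded bundle on $U\times T$ and an odd self-adjoint endomorphism by
\[
\cW=\Lambda^*(\cV\otimes\C_0^N)\otimes z^*\eta,\qquad\Phi=v\wedge{}+\iota_v .
\]
Then
\begin{equation}\label{eq:Phi2}
\Phi^2=NV,\quad\text{where }V(\bx)=\Var_{\mu_\bx}F_{z(\bx)} .
\end{equation}
By Proposition \ref{prop:test}(3), $\Phi$ is invertible where $b\geqslant1/4$. It therefore defines a compactly supported class $[\cW,\Phi]\in K^0_G(U^\circ\times T)$.

The bundle $\cW$ is the range of a projection $\Pi$ in the flat Hilbert bundle with fiber $\Lambda^*(\cH\otimes\C^N_0)\otimes\cH$. We give it the compressed connection, so that the twisted operator is $D_\cW=\Pi D_N\Pi$.

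\begin{proposition}\label{prop:vanish}
For all sufficiently large $N$, the index in $K^0_G(T)$ of the spin Dirac operator of $U^\circ$ with coefficients in $[E^{\boxtimes N}]\cdot[\cW,\Phi]$ is zero.
\end{proposition}

\subsection{Two estimates}

Every coordinate $p$ on $\Omega$ satisfies
\begin{equation}\label{eq:slow}
|d(p\circ z)|\leqslant C_p\,N^{-1/2}.
\end{equation}
This is clear for $p=\mu(g)$. For $p=s$, the derivative in $x_i$ has squared norm at most $CN^{-3}\sum_j\rho(x_i,x_j)^2$, and the sum over $i$ is at most $CR/N$.

The closure of $\{b<1\}$ in $\Omega$ is $\Gamma$-compact. After translating $\bx$ by an element of $\Gamma$, we may therefore use one of finitely many local expressions for $b$, $P$, $P_\eta$ and $F$ in terms of coordinates. This makes the constants below uniform on $U\times T$. In particular, $V\leqslant C$ by line \eqref{eq:varbound}.

\begin{lemma}\label{lem:gapN}
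For every smooth section $\psi$ with compact support in $U^\circ$,
\[
\|D_\cW\psi\|^2\geqslant\int_U\big(N\mu_\bx(u)-C\big)|\psi|^2 .
\]
\end{lemma}

\begin{proof}
View $\psi$ as a section of the flat Hilbert bundle, that is, as a $\Gamma$-equivariant section on $X^N\times B$. We have $\|D_N\psi\|^2=\sum_i\|D_i\psi\|^2$. To compute $\|D_i\psi\|$ for $i\geqslant1$, restrict one of the other variables $x_j$ to a fundamental domain. Then $x_i$ ranges over all of $X$, and \eqref{eq:gap} applies in that variable. Summing over $i$, we obtain $\|D_N\psi\|^2\geqslant\int N\mu_\bx(u)|\psi|^2$.

Since $\|D_N\psi\|^2=\|D_\cW\psi\|^2+\|(1-\Pi)[D_N,\Pi]\psi\|^2$, it remains to bound $[D_N,\Pi]\Pi$ independently of $N$. An orthonormal basis of $\C^N_0$ identifies $\Pi$ with $Q^{\otimes(N-1)}\otimes P_\eta$, where $Q=\Lambda^*P$. By functional calculus, we may take the local expressions for $P$ and $P_\eta$ to be projection valued. For a coordinate $p$, the operator $(\partial_pQ)Q$ has range in $\ker Q$, and likewise for $P_\eta$. Hence the $N$ terms in the Leibniz expansion of $(\partial_p\Pi)\Pi$ have mutually orthogonal ranges, and
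\[
\|(\partial_p\Pi)\Pi\|\leqslant C\sqrt N .
\]
Now $[D_N,\Pi]$ is the sum of a bounded number of terms $\mathrm{cl}(d(p\circ z))\,\partial_p\Pi$, where $\mathrm{cl}$ is Clifford multiplication, and of a bounded term from the derivative along $B$. Thus \eqref{eq:slow} gives the required bound.
\end{proof}

\begin{lemma}\label{lem:comm}
At every point of $U\times T$,
\[
\|D_\cW\Phi+\Phi D_\cW\|\leqslant2\theta N\sqrt{\mu_\bx(u)V}+C\sqrt N .
\]
\end{lemma}

\begin{proof}
Let $(e_{i,a})_{a=1}^n$ be an orthonormal basis of $T_{x_i}X$. The terms of order zero in $D_N$ anticommute with $\Phi$, and $v$ is constant along $B$. So the anticommutator is an endomorphism of norm at most $\sum_{i,a}|\partial_{i,a}v|$.

Let $\pi$ be the orthogonal projection onto $\C^N_0$. With the notation of Proposition \ref{prop:test}(1), we have $v=\sum_j\xi_j(z)\otimes\mathbf f_j$, where $\mathbf f_j=\pi\big(f_j(x_1),\dots,f_j(x_N)\big)$. By line \eqref{eq:varbound}, $|\mathbf f_j|\leqslant C\sqrt N$. Therefore
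\[
|\partial_{i,a}v|\leqslant|dF_z(e_{i,a})|+C\sqrt N\sum_j|\partial_{i,a}(\xi_j\circ z)| .
\]
We sum over the $nN$ pairs $(i,a)$ and use the Cauchy--Schwarz inequality. The first terms contribute at most $N\sqrt{n\,\mu_\bx(|dF_z|^2)}$. By line \eqref{eq:slow}, the remaining terms contribute at most $C\sqrt N$. Now apply Proposition \ref{prop:test}(2).
\end{proof}

\subsection{Invertibility}

We shall use the standard description of the index pairing by Callias-type operators, cf.\ \cite{Bunke,Kucerovsky}. Suppose that a compactly supported $K$-theory class on a complete manifold is represented by a graded bundle and an odd self-adjoint endomorphism $\Psi$. If the twisted Dirac operator $\mathcal D$ satisfies $\Psi^2+\mathcal D\Psi+\Psi\mathcal D\geqslant1$ outside a compact set, then $\mathcal D+\Psi$ is Fredholm and its index is the pairing. The same holds for continuous equivariant families.

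\begin{proof}[Proof of Proposition $\ref{prop:vanish}$]
Let $H\geqslant1$. Choose a smooth function $\beta\colon[0,1]\to[1/H,1]$ with $|\beta'|\leqslant8$ that equals $1$ on $[0,1/4]$ and $1/H$ on $[1/2,1]$. Put $k=1/\beta(b)$. By line \eqref{eq:slow}, $|dk|\leqslant Ck^2N^{-1/2}$, with $C$ independent of $H$. Write
\[
(D_\cW+k\Phi)^2=D_\cW^2+\mathcal R .
\]
Line \eqref{eq:Phi2} and Lemma \ref{lem:comm} give
\begin{align*}
\mathcal R&\geqslant Nk^2V-2\theta Nk\sqrt{\mu_\bx(u)V}-Ck\sqrt N-Ck^2\\
&\geqslant-\theta N\mu_\bx(u)+k^2\big((1-\theta)NV-C\sqrt N\big).
\end{align*}
At each point, either $k=1$ or $V\geqslant c$. Hence for all large $N$, independently of $H$,
\begin{equation}\label{eq:R}
\mathcal R\geqslant-\theta N\mu_\bx(u)-C\sqrt N .
\end{equation}
Fix $N$ so large that, in addition, the right hand side of \eqref{eq:R} plus the function $N\mu_\bx(u)-C$ of Lemma \ref{lem:gapN} is at least $1$. This is possible because $\theta<1$ and $\min u>0$.

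Attach the cylinder $\partial U\times[0,\infty)$ to $U$. Extend the metric, the bundles, $D_\cW$ and $\Phi$ equivariantly, so that they have product form outside a compact set and $\Phi$ remains invertible on the cylinder. Put $k=H$ there. On the union of $\{b\geqslant1/2\}$ with the cylinder, we have $\mathcal R\geqslant c_NH^2-C_NH$, with positive constants independent of $H$.

Choose smooth functions with $\phi_1^2+\phi_2^2=1$ such that $\phi_1=1$ on $\{b\leqslant1/2\}$ and $\phi_1$ is supported in $U^\circ$. For every compactly supported section $\psi$,
\[
\|D_\cW\psi\|^2=\sum_{l=1}^2\|D_\cW(\phi_l\psi)\|^2-\int\big(|d\phi_1|^2+|d\phi_2|^2\big)|\psi|^2 .
\]
Applying Lemma \ref{lem:gapN} to $\phi_1\psi$, we obtain
\[
\|(D_\cW+k\Phi)\psi\|^2\geqslant\int\Big(\phi_1^2\big(N\mu_\bx(u)-C\big)+\mathcal R-|d\phi_1|^2-|d\phi_2|^2\Big)|\psi|^2 ,
\]
where $\mathcal R$ stands for its lowest eigenvalue. On $\{b\leqslant1/2\}$ the bracket is at least $1$ by the choice of $N$. Elsewhere it is at least $1$ once $H$ is large. Thus $D_\cW+k\Phi$ is a Callias-type operator that is invertible at every point of $T$, and its family index vanishes.
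\end{proof}

\section{Localization at the cyclic permutation}\label{sec:local}

In this section, we deduce Theorem \ref{thm:main} from Proposition \ref{prop:vanish}. Put $\Delta=M\times B$, and let
\[
\ind\colon K^0(\Delta\times T)\to K^0(T)
\]
be the family index map of the spin Dirac operator of $\Delta$ with coefficients in $E$. A $\Gamma$-vector bundle $\eta$ on $\cP_u\times B\times T$ restricts to $X\times B\times T$, and so gives a bundle $\delta^*\eta$ on $\Delta\times T$.

\begin{proposition}\label{prop:pairing}
For every finite CW complex $T$ and every $\Gamma$-vector bundle $\eta$ on $\cP_u\times B\times T$, we have $\ind(\delta^*\eta)=0$.
\end{proposition}

Let $\zeta=e^{2\pi i/N}$ and $\cO=\Z[\zeta,1/N]$. Evaluation of characters at a generator of $G$ makes $\cO$ a localization of the representation ring $R(G)$. We need two classical facts.

First, let $O$ be an even dimensional spin $G$-manifold whose fixed point set is $\Delta$. By the localization theorem \cite{AS}, restriction induces an isomorphism
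\[
K^0_G(O\times T)\otimes_{R(G)}\cO\cong K^0(\Delta\times T)\otimes\cO .
\]
The equivariant family index of the spin Dirac operator therefore becomes an $\cO$-linear map
\[
L_O\colon K^0(\Delta\times T)\otimes\cO\to K^0(T)\otimes\cO .
\]
By excision, $L_O$ depends only on the germ of $O$ along $\Delta$.

Second, the $N$-th tensor power of a $K$-theory class $y$, with its cyclic $G$-action, becomes the Adams operation $\psi^N(y)$ after tensoring with $\cO$, cf.\ \cite{Atiyah}.

\subsection{Even dimensional case}

\begin{proof}[Proof of Proposition $\ref{prop:pairing}$ for even $n$]
We may assume that $T$ is connected. Let $I\subset K^0(\Delta\times T)$ be the subgroup generated by all the classes $\delta^*\eta$. It is a unital subring closed under exterior powers, and hence under Adams operations. It is finitely generated as a group, because $K^0(\Delta\times T)$ is. Choose bundles $\eta_1,\dots,\eta_q$ whose restrictions generate $I$, and carry out the construction of Section \ref{subsec:construction} for them. Let $\cV_0\in I$ be the restriction of $\operatorname{ran}P$ to the point masses, and let $r$ be its rank.

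Let $N$ be a prime for which Proposition \ref{prop:vanish} holds for all $\eta_j$, and which exceeds the orders of the stabilizers in $\Omega$. Suppose that $\bx$ represents a $G$-fixed point of $U$. Then the cyclic shift of $\bx$ equals $\gamma\bx$ for some $\gamma\in\Gamma$. This element satisfies $\gamma^N=1$ and fixes $z(\bx)$, so it is trivial. Thus the fixed point set of $U$ is the diagonal $\Delta$, which lies in $U^\circ$.

The class $[E^{\boxtimes N}]\cdot[\cW,\Phi]$ associated to $\eta_j$ restricts on $\Delta\times T$ to $\psi^N(E)\cdot\vartheta\cdot\delta^*\eta_j$, where
\[
\vartheta=\prod_{k=1}^{N-1}\sum_{l=0}^r(-\zeta^k)^l\Lambda^l\cV_0\in I\otimes\cO .
\]
The rank of $\vartheta$ is $\prod_k(1-\zeta^k)^r=N^r$, and classes of rank zero are nilpotent. So $\vartheta$ is invertible in $I\otimes\cO$, and the elements $\vartheta\cdot\delta^*\eta_j$ span $I\otimes\cO$ over $\cO$. Proposition \ref{prop:vanish} now gives
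\begin{equation}\label{eq:Lzero}
L_{U^\circ}\big(\psi^N(E)\cdot y\big)=0\quad\text{for all }y\in I\otimes\cO .
\end{equation}

Next, consider the closed $G$-manifold $\Delta^N$ and an arbitrary $\eta$. By multiplicativity, the family index on $\Delta^N$ with coefficients in $(E\otimes\delta^*\eta)^{\boxtimes N}$ is the $N$-th tensor power of $\ind(\delta^*\eta)$. Hence
\begin{equation}\label{eq:ARR}
L_{\Delta^N}\big(\psi^N(E)\cdot\psi^N(\delta^*\eta)\big)=\psi^N\big(\ind(\delta^*\eta)\big).
\end{equation}
Since $n$ is even, the covering $X^N/\Gamma\to M^N$ identifies the germs of $U^\circ$ and $\Delta^N$ along the diagonal. So $L_{U^\circ}=L_{\Delta^N}$. Taking $y=\psi^N(\delta^*\eta)$ in line \eqref{eq:Lzero}, we find that $\psi^N(\ind(\delta^*\eta))=0$ in $K^0(T)\otimes\cO$.

The ring $\cO$ is free over $\Z[1/N]$. Moreover, $\psi^N$ is bijective on $K^0(T)[1/N]$, since it acts by powers of $N$ on the quotients of the skeletal filtration. Thus $\ind(\delta^*\eta)$ is killed by a power of $N$. This holds for two different primes $N$, so $\ind(\delta^*\eta)=0$.
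\end{proof}

\subsection{Odd dimensional case}

\begin{proof}[Proof of Proposition $\ref{prop:pairing}$ for odd $n$]
The derivations of \eqref{eq:Lzero} and \eqref{eq:ARR} are unchanged. The germ of $\Delta^N=(M\times S^1)^N$ along $\Delta$ is now the product of the germ of $U^\circ$ with the real representation $\R^N_0$. Multiplication by the spin Thom class of $\R^N_0$ preserves the index. It multiplies the restriction to $\Delta$ by $\prod_{k=1}^{(N-1)/2}(1-\zeta^k)$, up to a root of unity. Each factor divides $N$, so $L_{U^\circ}$ and $L_{\Delta^N}$ differ by a unit of $\cO$. We conclude as in the even dimensional case.
\end{proof}

\subsection{From vector bundles to $K$-homology}

\begin{proof}[Proof of Theorem $\ref{thm:main}$]
The image of $\varphi$ lies in a finite $\Gamma$-subcomplex $Z_0$ of $Z$. Put $A=C_0(Z_0\times B)\rtimes\Gamma$ and
\[
x=(\varphi\circ\delta)_*[\widetilde D]\times[B]\in K_0^\Gamma(Z_0\times B)=KK(A,\C).
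\]
Taking the product with $[B]$ is injective, so it suffices to prove that $x=0$.

Let $T$ be a finite CW complex. By Lemma \ref{lem:proj}, the group $K_0(A\otimes C(T))$ is generated by $\Gamma$-vector bundles $\eta$ on $Z_0\times B\times T$. The slant product of $\eta$ with $x$ is $\ind(\delta^*\varphi^*\eta)$, which is zero by Proposition \ref{prop:pairing}. So $x$ induces the zero map $K_0(A\otimes C(T))\to K^0(T)$ for every $T$.

The algebra $A$ is separable, of type I, and has finitely generated $K$-theory. By the universal coefficient theorem \cite{RS}, it is $KK$-equivalent to $C_0(T'\setminus\{*\})$ for a finite pointed complex $T'$. Let $T$ be a Spanier--Whitehead dual of $T'$ in even degree. The slant product with the duality class is an isomorphism from $KK(A,\C)$ onto $\widetilde K^0(T)$. Therefore $x=0$.
\end{proof}

\section{Applications}\label{sec:appl}

In this section, we prove Theorems \ref{thm:l1}, \ref{thm:scalar} and \ref{thm:fill}.

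\subsection{Vanishing of the $l^1$-higher index}

\begin{proof}[Proof of Theorem $\ref{thm:l1}$]
Take $u=\sigma^2$. By line \eqref{eq:threshold}, there is $\varepsilon>0$ such that every $\mu\in\cP_u$ gives mass greater than $\varepsilon$ to some unit ball. So $\cP_u$ is $\Gamma$-compact by Lemma \ref{lem:Pu}. It is a closed subset of the proper space $\Omega$, and hence admits an equivariant map to $\underline E\Gamma$. Theorem \ref{thm:main} shows that the class of $\widetilde D$ vanishes in $K_n^\Gamma(\underline E\Gamma)$. The indices in the statement are the images of this class under the corresponding assembly maps, cf.\ \cite{Lafforgue}.

It remains to bound $\lambda_\infty(X)$. Let $a>h(X)$ and $\epsilon>0$. By \cite{GW}, there is a smooth function $r$ with $|r-d(o,\cdot)|\leqslant1$ and $|dr|\leqslant1+\epsilon$. The formula
\[
\xi(x)=\big(e^{-a\,r(\gamma^{-1}x)/2}\big)_{\gamma\in\Gamma}
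\]
defines an equivariant $C^1$ map $X\to l^2(\Gamma)$. The unit vector $\Xi=\xi/|\xi|$ satisfies $|d\Xi|\leqslant|d\xi|/|\xi|\leqslant a(1+\epsilon)/2$. Summing \eqref{eq:poincare} over the components of $\Xi$, we get
\[
\lambda_1(\mu)\Big(1-\iint\langle\Xi(x),\Xi(y)\rangle\,d\mu(x)\,d\mu(y)\Big)\leqslant\frac{a^2(1+\epsilon)^2}4 .
\]
By equivariance and the compactness of $M$, the inner product tends to zero uniformly as $d(x,y)\to\infty$. For fixed $L$, every ball of radius $L$ is covered by a bounded number of unit balls. Hence the double integral tends to zero with $\sup_x\mu(B(x,1))$. Letting $a\to h(X)$ and $\epsilon\to0$ gives $\lambda_\infty(X)\leqslant h(X)^2/4$.
\end{proof}

\begin{remark}\label{rk:hilbert}
Suppose that $\Gamma$ embeds coarsely into a Hilbert space. The variance of a Lipschitz coarse embedding of $X$ tends to infinity as $\sup_x\mu(B(x,1))\to0$, while its energy stays bounded. So $\lambda_\infty(X)=0$. In this case the conclusion of Theorem \ref{thm:l1} also follows from the known injectivity of the assembly map \cite{Yu,STY}.
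\end{remark}

\subsection{Balanced measures and scalar curvature}

\begin{proof}[Proof of Theorem $\ref{thm:scalar}$]
Take $X=M$. In part (2), put $u=\sigma^2$. In part (1), let $D$ be the untwisted Dirac operator. The Lichnerowicz formula and the pointwise inequality $|D\psi|^2\leqslant n|\nabla\psi|^2$ give Friedrich's estimate \cite{Friedrich}, which is \eqref{eq:gap} with $u=n\kappa/4(n-1)$.

In both cases, we have to find $\mu\in\cP_u$ with $\mu(f)=0$. If there is none, then $\varphi(\mu)=\mu(f)/|\mu(f)|$ is a continuous map $\cP_u\to S^n$ with $\varphi\circ\delta=f$. Theorem \ref{thm:main} gives $f_*[D]=0$. But the component of degree $n$ of the Chern character of $f_*[D]$ is $\operatorname{rank}(E)\deg(f)[S^n]$, which is nonzero.
\end{proof}

\subsection{Dirac eigenvalues and the filling radius}

Embed $M$ in $L^\infty(M)$ by $x\mapsto d(x,\cdot)$. Recall that $r_M$ is the infimum of all $r$ such that $[M]$ vanishes in the rational homology of the open $r$-neighborhood of $M$.

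\begin{proof}[Proof of Theorem $\ref{thm:fill}$]
Let $\sigma$ be the smallest absolute value of an eigenvalue of $D$. We may assume that $\sigma>0$. Take $X=M$, $u=\sigma^2$ and $\lambda=4\sigma^2/n$. The map
\[
\varphi\colon\cP_u\to L^\infty(M),\qquad\varphi(\mu)(y)=\int_Md(x,y)\,d\mu(x),
\]
is continuous, because its values are $1$-Lipschitz functions. It extends the embedding of $M$.

Let $y_1,\dots,y_m$ be the centers of the given balls. For $\mu\in\cP_u$, put $g_j=d(\cdot,y_j)-\varphi(\mu)(y_j)$. Lemma \ref{lem:conc}, applied to the $2m$ functions $\pm g_j$, gives
\[
\mu\big(e^{\sqrt\lambda\max_j|g_j|}\big)\leqslant4m .
\]
So some $x\in M$ satisfies $\max_j|g_j(x)|\leqslant\log(4m)/\sqrt\lambda$. Since $d(x,\cdot)$ and $\varphi(\mu)$ are both $1$-Lipschitz,
\[
\|d(x,\cdot)-\varphi(\mu)\|_\infty\leqslant r_0:=\frac{r_M}2+\frac{\sqrt n\log(4m)}{2\sigma}.
\]
For $r>r_0$, the map $\varphi$ thus takes values in the open $r$-neighborhood of $M$, which has the homotopy type of a CW complex. By Theorem \ref{thm:main}, the class $[D]$ vanishes there. So does the top component $\operatorname{rank}(E)[M]$ of its Chern character. Hence $r_M\leqslant r_0$, that is, $\sigma\leqslant\sqrt n\log(4m)/r_M$.
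\end{proof}

\end{document}
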